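\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dev}{dev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[A reverse isoperimetric problem without convexity]{Bent sausages solve a reverse isoperimetric problem without convexity}
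\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 53C20; 52A39, 52A55, 53C65}

\begin{document}

\begin{abstract}
Chernov, Drach and Tatarko proved sharp reverse isoperimetric and quermassintegral inequalities for convex bodies in $\R^{n+1}$ inside which a ball of radius $1/\lambda$ rolls freely. We show that their isoperimetric inequality holds for all connected domains with a rolling ball, convex or not, and that it improves with the first Betti number. We extend it, in sharp form, to Riemannian manifolds with Ricci curvature bounded below. Their inequality for the quermassintegrals of orders $i<j<k$ is proved for $(k-3)$-convex domains; for consecutive orders this assumption is optimal. We also obtain the whole family of inequalities for parallel bodies of convex sets in hyperbolic space. All equality cases are determined, and they are tubes around curves.

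\vspace{0.3cm}

\noindent{\it Keywords:} $\lambda$-concavity; rolling ball; reverse isoperimetric inequality; quermassintegrals; $m$-convexity; Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{isoperimetric inequality} bounds the volume of a domain $K\subset\R^{n+1}$ from above by its surface area:
\[
(n+1)^{n+1}\,\omega_{n+1}\Vol_{n+1}(K)^n\leq \Vol_n(\partial K)^{n+1},
\]
where $\omega_{n+1}$ denotes the volume of the unit ball. A bound from below, called a \emph{reverse isoperimetric inequality}, requires a condition that keeps $K$ from collapsing. Ball \cite{Ball} obtained one by choosing a suitable affine image of a convex body, while Howard and Treibergs \cite{HT} restricted the curvature of a plane curve. For \emph{$\lambda$-convex} bodies, whose principal curvatures are at least $\lambda$, the problem was recently solved in all space forms by Drach and Tatarko \cite{DT}.

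This paper concerns the opposite curvature bound. A convex body is \emph{$\lambda$-concave} if a ball of radius $1/\lambda$ rolls freely inside it. Chernov, Drach and Tatarko \cite{CDT} proved that the quermassintegrals of such a body satisfy
\begin{equation}\label{Eq:Main}
(k-j)\frac{W_i(K)}{\lambda^i}+(i-k)\frac{W_j(K)}{\lambda^j}+(j-i)\frac{W_k(K)}{\lambda^k}\geq0,\qquad 0\leq i<j<k\leq n+1,
\end{equation}
with equality exactly for the convex hull of two balls of radius $1/\lambda$, the \emph{sausage body}. The triple $(0,1,n+1)$ gives
\begin{equation}\label{Eq:CDT}
\Vol_{n+1}(K)\geq\frac{\Vol_n(\partial K)}{n\lambda}-\frac{\omega_{n+1}}{n\lambda^{n+1}}.
\end{equation}
Saor\'in G\'omez and Yepes Nicol\'as \cite{SY} replaced the rolling ball by an arbitrary convex body, and Esteban \cite{Est} solved the corresponding isoperimetric problem for parallel bodies of convex sets in the hyperbolic plane. All these proofs apply a Steiner formula to a convex inner parallel set. Without convexity, Nayar \cite{Nay} proved that
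\begin{equation}\label{Eq:Nayar}
\Vol_{n+1}(K)\geq\frac{\Vol_n(\partial K)}{(n+1)\lambda}
\end{equation}
for unions of balls of radius $1/\lambda$. This is sharp for a single ball, but for large domains its constant is worse than the one in \eqref{Eq:CDT}.

We determine how much convexity is needed in \eqref{Eq:Main} for consecutive indices, show that none is needed in \eqref{Eq:CDT}, and extend both inequalities to curved spaces.

\subsection{Further motivation.}

By Hotelling's formula \cite{Hot}, the volume and the surface area of a thin tube around an arc depend only on its radius and on the length of the arc. A sausage can therefore be bent without losing equality in \eqref{Eq:CDT}, which suggests that convexity is not the relevant hypothesis. In the plane this is confirmed by a classical fact: the area of the $t$-neighborhood of a compact connected set, minus $\pi t^2$, is concave in $t$ (see \cite{SzN, FM}). This yields \eqref{Eq:CDT} for $n=1$ without convexity. Theorem~\ref{Thm:Mono} below is a substitute for this fact in all dimensions. Its proof starts from the idea behind Naiman's inequality \cite{Nai, JS}: move a ball along a curve and count each point when it is first reached.

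For higher quermassintegrals, the standard weakening of convexity is \emph{$m$-convexity}, that is, non-negativity of the first $m$ mean curvatures. It is the setting in which the classical quermassintegral inequalities are studied for non-convex domains; see Guan and Li \cite{GL}.

\subsection{The main results.}

Let $M$ be a complete Riemannian manifold of dimension $n+1\geq2$. By a \emph{domain} we mean a compact connected $(n+1)$-dimensional submanifold $K\subset M$ with non-empty boundary of class $C^{1,1}$. Fix $c\in\R$ and $\lambda>0$ with $\lambda^2+c>0$. Let $\sn$ be the solution of $\sn''+c\sn=0$ with $\sn0=0$, $\sn'0=1$, put $\ct=\sn'/\sn$, and let $r$ be the least positive number with $\ct r=\lambda$. We write $M_c$ for the simply connected space form of curvature $c$ and dimension $n+1$, and $B\subset M_c$ for a ball of radius $r$. Its boundary has principal curvatures $\lambda$. In $\R^{n+1}$ we always take $c=0$, so that $r=1/\lambda$.

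\begin{definition}[$\lambda$-concave domain]\label{Def:Concave}
A domain $K$ is \emph{$\lambda$-concave} if each point of $\partial K$ lies in a closed metric ball of radius $r$ contained in $K$. The \emph{core} of $K$ is the set
\[
C:=\{y\in K\colon \dist(y,\partial K)\geq r\}.
\]
\end{definition}

For convex bodies in $\R^{n+1}$ this agrees with the definition in \cite{CDT}, by Blaschke's rolling theorem; such bodies automatically have $C^{1,1}$ boundary.

\begin{definition}[$\lambda$-sausage and $\lambda$-ring]
A $\lambda$-concave domain is a \emph{$\lambda$-sausage} if its core is a point or an embedded $C^{1,1}$ arc. It is a \emph{$\lambda$-ring} if its core is an embedded closed $C^{1,1}$ curve.
\end{definition}

The $r$-neighborhood of any smooth arc or closed curve of reach greater than $r$ is an example. The convex $\lambda$-sausages in $\R^{n+1}$ are the sausage bodies of \cite{CDT}.

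For $x\in\R^N$, let $\sigma_s(x)$ be the $s$-th elementary symmetric function and $H_s(x)=\sigma_s(x)/\binom Ns$, with $H_0=1$. The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ of a domain $K\subset\R^{n+1}$ exist almost everywhere on $\partial K$; our sign convention makes them positive on a ball. The \emph{quermassintegrals} of $K$ are
\[
W_0(K)=\Vol_{n+1}(K),\qquad W_l(K)=\frac1{n+1}\int_{\partial K}H_{l-1}(\kappa)\,dx\quad(1\leq l\leq n+1).
\]
They are the usual ones if $K$ is convex, and in general $W_{n+1}(K)=\chi(K)\omega_{n+1}$. The domain is \emph{$m$-convex} if $H_1(\kappa),\dots,H_m(\kappa)\geq0$ almost everywhere. For $m\leq0$ this is no condition, and for $m=n$ it is convexity. Let $b_1(K)$ be the first Betti number of $K$.

\begin{MainTheorem}[Reverse quermassintegral inequalities for $\lambda$-concave domains]\label{Thm:A}
Let $K\subset\R^{n+1}$ be a $\lambda$-concave domain.
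\begin{enumerate}
\item[(a)] If $0\leq i<j<k\leq n+1$ and $K$ is $(k-3)$-convex, then \eqref{Eq:Main} holds.
\item[(b)] If $0\leq i<j\leq n$ and $K$ is $(j-2)$-convex, then
\begin{equation}\label{Eq:Pair}
(n+1-j)\frac{W_i(K)}{\lambda^i}-(n+1-i)\frac{W_j(K)}{\lambda^j}+(j-i)\frac{(1-b_1(K))\,\omega_{n+1}}{\lambda^{n+1}}\geq0.
\end{equation}
\end{enumerate}
In each of these inequalities, equality holds if and only if $K$ is a $\lambda$-sausage or a $\lambda$-ring.
\end{MainTheorem}

In particular, \emph{every} $\lambda$-concave domain in $\R^{n+1}$ satisfies
\begin{equation}\label{Eq:Betti}
\Vol_{n+1}(K)\geq\frac{\Vol_n(\partial K)}{n\lambda}+\frac{(b_1(K)-1)\,\omega_{n+1}}{n\lambda^{n+1}},
\end{equation}
and in $\R^2$ and $\R^3$ the whole family \eqref{Eq:Main} holds without convexity. One might hope for the latter in all dimensions, but this is false. Proposition~\ref{Prop:Sharp} shows that the number $k-3$ cannot be lowered for any consecutive triple with $k\geq4$, and that $j-2$ cannot be lowered for any consecutive pair with $j\geq3$.

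\begin{MainTheorem}[Reverse isoperimetric inequality under a Ricci bound]\label{Thm:B}
Let $K\subset M$ be a $\lambda$-concave domain, and suppose that $\Ric\geq nc$ on $K$. Then
\begin{equation}\label{Eq:Ricci}
\Vol_{n+1}(K)-\Vol_{n+1}(B)\geq\frac{\Vol_n(\partial K)-\Vol_n(\partial B)}{n\lambda}.
\end{equation}
Equality holds if and only if $K$ is a $\lambda$-sausage and has constant sectional curvature $c$.
\end{MainTheorem}

For $c=0$, inequality \eqref{Eq:Ricci} is \eqref{Eq:CDT}. For $M=M_c$ it shows that $\lambda$-sausages minimize volume among all $\lambda$-concave domains of the same surface area, in every dimension.

Convex bodies in hyperbolic space also have quermassintegrals $W_0,\dots,W_n$; we recall them in Section~\ref{Sec:Hyp}. Put
\[
u_l(K):=\frac{W_l(K)}{(n+1-l)\lambda^l},\qquad q_{ij}(K):=\frac{u_j(K)-u_i(K)}{u_j(B)-u_i(B)}\qquad(0\leq i<j\leq n).
\]
For Euclidean convex bodies, \eqref{Eq:Main} is equivalent to $q_{ij}\leq q_{jk}$ when $k\leq n$, and to $q_{ij}\leq1$ when $k=n+1$. In this form it remains true in hyperbolic space. The case $n=1$ is the theorem of \cite{Est}.

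\begin{MainTheorem}[Reverse quermassintegral inequalities in hyperbolic space]\label{Thm:C}
Let $c=-1$, and let $K$ be the closed $r$-neighborhood of a non-empty compact convex set $C\subset\mathbb H^{n+1}$. Then
\[
q_{ij}(K)\leq1\quad(0\leq i<j\leq n),\qquad q_{ij}(K)\leq q_{jk}(K)\quad(0\leq i<j<k\leq n).
\]
In each of these inequalities, equality holds if and only if $C$ is a point or a geodesic segment.
\end{MainTheorem}

Section~\ref{Sec:Background} collects the background. Theorems~\ref{Thm:A}, \ref{Thm:B} and \ref{Thm:C} are proved in Sections~\ref{Sec:A}, \ref{Sec:B} and \ref{Sec:Hyp}. In Section~\ref{Sec:Remarks} we show that the hypotheses are needed and say what is left open.

\section{General background on cores and symmetric functions}\label{Sec:Background}

We write $X_t$ for the closed $t$-neighborhood of a compact set $X$, and abbreviate $\Vol_{n+1}$ to $\Vol$. Let $K$ be a $\lambda$-concave domain with core $C$ and outer unit normal $\nu$. Put $E(x,t):=\exp_x(-t\nu(x))$ for $x\in\partial K$.

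\begin{lemma}[Normal geodesics]\label{Lem:Core}
The map $E\colon\partial K\times[0,r)\to K\setminus C$ is a homeomorphism, and
\[
C_t=\{y\in K\colon\dist(y,\partial K)\geq r-t\}\qquad(0\leq t\leq r).
\]
For $0<t<r$, the unique point of $C$ nearest to $E(x,t)$ is $E(x,r)$. The map $\Pi\colon K\to C$ that fixes $C$ and sends $E(x,t)$ to $E(x,r)$ is a deformation retraction. In particular, $C$ is connected and locally connected, and $K=C_r$.
\end{lemma}

\begin{proof}
Let $y$ be the center of a ball given by Definition~\ref{Def:Concave} at $x$. Then $\dist(y,\partial K)=d(y,x)=r$, so a shortest geodesic from $y$ to $x$ is normal to $\partial K$. Hence $y=E(x,r)$ and $\dist(E(x,t),\partial K)=t$ for $t\leq r$.

Each point of $K\setminus C$ lies on the normal geodesic through a nearest boundary point. Two distinct normal geodesics cannot meet before time $r$, since this would produce a path of length $r$ from $\partial K$ to $C$ with a corner. So $E$ is a continuous proper bijection, hence a homeomorphism.

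The triangle inequality gives $\dist(E(x,t),C)=r-t$, and a second nearest point would again produce a path with a corner. Points outside $K$ are at distance greater than $r$ from $C$. The remaining claims follow by sliding points along the normal geodesics.
\end{proof}

Thus $C$ is a set of positive reach, a property that does not depend on the Riemannian metric \cite{Ban}. We may therefore use the following results of Federer \cite[Theorems 4.8 and 4.18]{Fed} in any smooth chart.
\begin{enumerate}
\item[(F1)] The tangent cone $\Tan(C,p)$ is convex, and $\dist(p+\eps v,C)=o(\eps)$ as $\eps\downarrow0$ for each $v\in\Tan(C,p)$.
\item[(F2)] $\dist(y'-y,\Tan(C,y))=O(|y'-y|^2)$, locally uniformly in $y,y'\in C$.
\end{enumerate}
The next lemma is a known consequence (compare \cite{RZ}).

\begin{lemma}[One-dimensional cores]\label{Lem:Curve}
If each tangent cone of $C$ lies in a line, then $K$ is a $\lambda$-sausage or a $\lambda$-ring.
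\end{lemma}

\begin{proof}
Suppose $C$ is not a point. Then it has no isolated points, so each cone $\Tan(C,y)$ spans a line $\ell_y$. By (F2), a short chord $yy'$ makes an angle $O(|y-y'|)$ with both $\ell_y$ and $\ell_{y'}$. Hence $\ell_y$ is a Lipschitz function of $y$, and near any $p\in C$ the set $C$ is a Lipschitz graph over a subset of $\ell_p$. By local connectedness, this subset is an interval near $p$. So $C$ is a compact connected one-dimensional $C^{1,1}$ submanifold, possibly with boundary.
\end{proof}

For $m\leq N$, let $\overline\Gamma_m$ be the set of $x\in\R^N$ with $H_1(x),\dots,H_m(x)\geq0$. It is the closure of the G\aa rding cone. We use the following standard facts (see \cite[Section 1]{CNS} and \cite[Sections 2.22 and 4.3]{HLP}).
\begin{enumerate}
\item[(S1)] If $x\in\overline\Gamma_m$ and $y_s\geq x_s$ for all $s$, then $y\in\overline\Gamma_m$. If all these inequalities are strict, then $H_m(y)>0$. Deleting a coordinate of $x$ gives a vector in $\overline\Gamma_{m-1}$.
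\item[(S2)] Newton's inequalities $H_{s-1}H_{s+1}\leq H_s^2$ hold on $\R^N$. Maclaurin's inequalities $H_1\geq H_2^{1/2}\geq\dots\geq H_m^{1/m}$ hold on $\overline\Gamma_m$.
\item[(S3)] If $H_s(x)=H_{s+1}(x)=0$, then $x$ has at most $s-1$ non-zero coordinates.
\item[(S4)] Let $\kappa\in\R^n$ and $N\leq n$. The roots $x_1,\dots,x_N$ of the $(n-N)$-th derivative of $\prod_s(z-\kappa_s)$ are real and at most $\max_s\kappa_s$, and $H_s(x)=H_s(\kappa)$ for $s\leq N$.
\end{enumerate}

\section{Proof of the reverse quermassintegral inequalities (Theorem~\ref{Thm:A})}\label{Sec:A}

By scaling we assume that $\lambda=1$. Then $\kappa_s\leq1$ almost everywhere, and $\Pi(x)=x-\nu(x)$ on $\partial K$. We first prove two pointwise inequalities. Call $\kappa\in\R^n$ \emph{degenerate} if at most one coordinate differs from $1$, or if at least three coordinates vanish.

\begin{lemma}[Pointwise inequality for triples]\label{Lem:Triple}
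Let $1\leq l\leq n-1$, and let $\kappa\in\overline\Gamma_{l-1}$ satisfy $\kappa_s\leq1$ for all $s$. Then
\[
\Delta_l(\kappa):=H_{l-1}(\kappa)-2H_l(\kappa)+H_{l+1}(\kappa)\geq0,
\]
and equality implies that $\kappa$ is degenerate.
\end{lemma}

\begin{proof}
Take $x\in\R^N$ as in (S4) with $N=l+1$. Then $x\in\overline\Gamma_{N-2}$, all $x_s\leq1$, and
\begin{equation}\label{Eq:Sum}
\binom N2\Delta_l(\kappa)=\sum_{a<b}(1-x_a)(1-x_b)\prod_{s\neq a,b}x_s.
\end{equation}
Let $x_1,\dots,x_p$ be the coordinates less than $1$.

If $p\leq1$, the sum vanishes. If a polynomial has only real roots, none exceeding $1$, then its derivative can vanish at $1$ only when the polynomial itself does. So at least $(N-1)+(n-N)=n-1$ of the $\kappa_s$ equal $1$.

If $p\geq2$, put $y_s=x_s/(1-x_s)$ for $s\leq p$. The sum in \eqref{Eq:Sum} equals
\[
\sigma_{p-2}(y)\prod_{s\leq p}(1-x_s).
\]
By (S1) we have $(x_1,\dots,x_p)\in\overline\Gamma_{p-2}$. Moreover $y_s\geq x_s$, strictly unless $x_s=0$. Hence $\sigma_{p-2}(y)\geq0$.

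Suppose that $\sigma_{p-2}(y)=0$, so that $p\geq3$. If at most two of $x_1,\dots,x_p$ were zero, we could discard them and apply the strict part of (S1) to the remaining ones, of which there are at least $p-2$. This would give $\sigma_{p-2}(y)>0$. So $x$ has at most $N-3=l-2$ non-zero coordinates, and $H_{l-1}(\kappa)=H_l(\kappa)=0$. By (S3), at most $l-2\leq n-3$ of the $\kappa_s$ are non-zero.
\end{proof}

Let $H_n^*(\kappa)$ be equal to $H_n(\kappa)$ if at most one $\kappa_s$ is negative, and to $0$ otherwise. This is a continuous function of $\kappa$.

\begin{lemma}[Pointwise inequality for pairs]\label{Lem:Pair}
Let $0\leq m\leq n-2$, and let $\kappa\in\overline\Gamma_m$ satisfy $\kappa_s\leq1$ for all $s$. Then
\[
P_m(\kappa):=(n-m-1)H_m(\kappa)-(n-m)H_{m+1}(\kappa)+H_n^*(\kappa)\geq0,
\]
and equality implies that $\kappa$ is degenerate.
\end{lemma}

\begin{proof}
If all $\kappa_s\geq0$, then $P_m=\sum_{l=m+1}^{n-1}(n-l)\Delta_l$, and Lemma~\ref{Lem:Triple} applies.

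Otherwise write $\kappa=(-a,x)$ with $a>0$ and $x\in\R^{n-1}$, and put $h_s=H_s(x)$. By (S1) we have $(0,x)\in\overline\Gamma_m$, so $x\in\overline\Gamma_m$. Let $h^*=h_{n-1}$ if all $x_s\geq0$, and $h^*=0$ otherwise. Then
\[
nH_s(\kappa)=(n-s)h_s-s\,a\,h_{s-1},\qquad H_n^*(\kappa)=-ah^*.
\]
Substituting, we find
\begin{gather*}
nP_m=(n-m-1)\,Q+na\,(h_m-h^*),\\
Q:=(n-m)(h_m-h_{m+1})-ma\,(h_{m-1}-h_m).
\end{gather*}
Since all $x_s\leq1$, we have $h_m\geq h^*$. It remains to check that $Q\geq0$.

For $m=0$ we have $Q=n(1-h_1)\geq0$. Let $m\geq1$. The condition $H_m(\kappa)\geq0$ reads
\begin{equation}\label{Eq:Constraint}
ma\,h_{m-1}\leq(n-m)h_m.
\end{equation}
If $h_{m-1}=0$, then $h_m=0$ by (S2) and $h_{m+1}=0$ by (S3), so $Q=0$. If $h_{m-1}>0$, put $\theta=h_m/h_{m-1}$. By (S2) we have $0\leq\theta\leq h_1\leq1$ and $h_{m+1}\leq\theta h_m$. With \eqref{Eq:Constraint} this gives
\[
ma\,(h_{m-1}-h_m)=ma\,h_{m-1}(1-\theta)\leq(n-m)h_m(1-\theta)\leq(n-m)(h_m-h_{m+1}).
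\]

Finally, $P_m=0$ forces $h_m=h^*$. If this number is positive, then $x\in(0,1]^{n-1}$ and $h_m=h_{n-1}$. Since $m<n-1$, we get $x=(1,\dots,1)$. If it is zero, then $m\geq1$ and \eqref{Eq:Constraint} gives $h_{m-1}=0$. By (S3), $\kappa$ then has at most $m-1\leq n-3$ non-zero coordinates.
\end{proof}

By Lemma~\ref{Lem:Core} and the area formula,
\begin{equation}\label{Eq:Layer}
\Vol(C_t)=\Vol(C)+\int_{\partial K}\int_{1-t}^1\prod_{s=1}^n(1-\tau\kappa_s)\,d\tau\,dx\qquad(0\leq t\leq1).
\end{equation}
The next lemma handles all equality cases. Since $\kappa$ need not be continuous, we must exclude a mixture of the two kinds of degeneracy.

\begin{lemma}[On degenerate curvatures]\label{Lem:Rigid}
Suppose that $\kappa$ is degenerate almost everywhere on $\partial K$. If $n=1$, suppose also that $\Vol(C)=0$. Then $K$ is a $1$-sausage or a $1$-ring.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\partial K$. On $\Sigma$, the eigenvalues of $d\nu$ are the $\kappa_s$ and those of $d\Pi$ are the $1-\kappa_s$. So, up to a null set, $\Sigma$ is the disjoint union of
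\[
Z=\{\rank d\Pi\leq1\}\qquad\text{and}\qquad Z'=\{\rank d\nu\leq n-3\}.
\]
We claim that $Z'$ is null. We may assume that $n\geq3$.

Let $\alpha$ be a smooth $(n-1)$-form on $\R^{n+1}$, and pull it back to $\R^{n+1}\times\R^{n+1}$ by $(y,z)\mapsto y+z$. Split the result as $\alpha'+\alpha''$, where $\alpha'$ contains the terms of degree at most $1$ in $dy$. The map $\Phi=(\Pi,\nu)$ is Lipschitz on $\Sigma$, and $\Pi(x)+\nu(x)=x$. Hence $d\alpha=\Phi^*d\alpha'+\Phi^*d\alpha''$ almost everywhere on $\Sigma$.

Every term of $d\alpha''$ has degree at least $2$ in $dy$, so $\Phi^*d\alpha''=0$ on $Z$. Every term of $d\alpha'$ has degree at least $n-2$ in $dz$, so $\Phi^*d\alpha'=0$ on $Z'$. By Stokes' theorem for Lipschitz maps,
\[
\int_Zd\alpha=\int_Z\Phi^*d\alpha'=\int_\Sigma\Phi^*d\alpha'=0.
\]
Thus, in local graph coordinates, the indicator function of $Z$ has zero weak derivative. As $\Sigma$ is connected, either $Z$ or $Z'$ has full measure. It is not $Z'$, because the Gauss map of $\Sigma$ is onto and hence, by the area formula, has rank $n$ on a set of positive measure. The claim follows.

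Now \eqref{Eq:Layer} gives $\Vol(C_t)=\Vol(C)+O(t^n)$. For $n\geq2$, the Brunn--Minkowski inequality then forces $\Vol(C)=0$. So in all cases $\Vol(C_t)=O(t^n)$, and $C$ can be covered by $O(1/t)$ balls of radius $2t$. Therefore the orthogonal projection of $C$ to any two-dimensional plane has zero area.

Suppose that $\Tan(C,p)$ contains linearly independent vectors $v_1,v_2$. Let $T$ be the triangle with vertices $0,v_1,v_2$, and let $\operatorname{pr}$ be the orthogonal projection onto its plane. By (F1), the continuous maps
\[
T\ni z\longmapsto\eps^{-1}\operatorname{pr}\bigl(\Pi(p+\eps z)-p\bigr)
\]
converge uniformly to the identity as $\eps\downarrow0$. By degree theory, their images have interior points for small $\eps$. This is a contradiction, so Lemma~\ref{Lem:Curve} applies.
\end{proof}

From now on we write $W_l=W_l(K)$.

\begin{lemma}[On three consecutive indices]\label{Lem:Consec}
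Let $0\leq l\leq n-1$, and let $K$ be $(l-1)$-convex. Then $W_l-2W_{l+1}+W_{l+2}\geq0$, and equality implies that $K$ is a $1$-sausage or a $1$-ring.
\end{lemma}

\begin{proof}
For $l\geq1$ the left-hand side is $\frac1{n+1}\int_{\partial K}\Delta_l(\kappa)\,dx$, so we apply Lemmas~\ref{Lem:Triple} and \ref{Lem:Rigid}.

For $l=0$, put $a=(1-\kappa_1,\dots,1-\kappa_n)$; its coordinates are non-negative. Write $1-\tau\kappa_s=(1-\tau)+\tau a_s$ and expand the product in \eqref{Eq:Layer} with $t=1$. Since $\binom np\int_0^1\tau^p(1-\tau)^{n-p}d\tau=\frac1{n+1}$, we get
\[
W_0=\Vol(C)+\frac1{n+1}\sum_{p=0}^n\int_{\partial K}H_p(a)\,dx.
\]
As $H_0(a)+H_1(a)=2-H_1(\kappa)$, this means that
\begin{equation}\label{Eq:012}
W_0-2W_1+W_2=\Vol(C)+\frac1{n+1}\sum_{p=2}^n\int_{\partial K}H_p(a)\,dx\geq0.
\end{equation}
In the case of equality, $\Vol(C)=0$ and, almost everywhere, at most one $a_s$ is non-zero. Lemma~\ref{Lem:Rigid} applies again.
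\end{proof}

The topology enters by averaging a Morse inequality over height functions, as in the work of Chern and Lashof \cite{CL}.

\begin{lemma}[Averaged Morse inequality]\label{Lem:Morse}
Every domain $K\subset\R^{n+1}$ satisfies
\[
\frac1{n+1}\int_{\partial K}H_n^*(\kappa)\,dx\leq\beta:=(1-b_1(K))\,\omega_{n+1}.
\]
\end{lemma}

\begin{proof}
First let $K$ be smooth. For almost every $u\in\mathbb S^n$, the function $\langle\cdot,u\rangle$ is Morse on $\partial K$. Let $\mu_p(u)$ be the number of points of $\partial K$ with $\nu=-u$ at which exactly $p$ principal curvatures are negative. By Morse theory for manifolds with boundary \cite{Bra}, $K$ is homotopy equivalent to a CW complex with $\mu_p(u)$ cells of dimension $p$. Hence $\mu_0(u)-\mu_1(u)\leq1-b_1(K)$. The Jacobian of the Gauss map is $H_n(\kappa)$, so
\[
\int_{\partial K}H_n^*(\kappa)\,dx=\int_{\mathbb S^n}(\mu_0-\mu_1)\,du\leq(n+1)\beta.
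\]

In general, write $\partial K$ as a $C^{1,1}$ graph over a nearby smooth hypersurface along a smooth transversal field, and mollify the graph function. The resulting smooth domains are homeomorphic to $K$. Their graph functions converge in $C^1$, with second derivatives that are bounded and converge almost everywhere. Since $H_n^*$ is continuous, dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
(a) We reduce to consecutive indices as in \cite{CDT}. By Lemma~\ref{Lem:Consec}, the sequence $W_i,W_{i+1},\dots,W_k$ is convex. So $(W_j-W_i)/(j-i)\leq(W_k-W_j)/(k-j)$, which is \eqref{Eq:Main}. Equality forces the sequence to be affine, and then $K$ is a sausage or a ring by the same lemma.

(b) Put $F_l:=(n+1-l)W_{l+1}-(n-l)W_l$. We claim that $F_l\leq\beta$ for $0\leq l\leq j-1$, with strict inequality unless $K$ is a sausage or a ring. For $l\geq1$, Lemma~\ref{Lem:Morse} gives
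\[
\beta-F_l\geq\frac1{n+1}\int_{\partial K}P_{l-1}(\kappa)\,dx,
\]
and the claim follows from Lemmas~\ref{Lem:Pair} and \ref{Lem:Rigid}. For $l=0$, note that $F_1\leq\beta$ for every $1$-concave domain. Indeed, for $n\geq2$ this is the case $l=1$, which uses no convexity, and for $n=1$ we have $F_1=W_2=\beta$. Since $F_1-F_0=n(W_0-2W_1+W_2)$, the claim follows from Lemma~\ref{Lem:Consec}.

Summing the identities
\[
\frac{W_l-\beta}{n+1-l}-\frac{W_{l+1}-\beta}{n-l}=\frac{\beta-F_l}{(n+1-l)(n-l)}
\]
over $i\leq l\leq j-1$ yields \eqref{Eq:Pair}, and shows that equality can hold only for sausages and rings.

Conversely, let $K$ be a sausage or a ring. Then $\Vol(C)=0$, and $d\Pi$ has rank at most $1$ almost everywhere on $\partial K$. So $H_s(\kappa)$ is an affine function of $s$. Together with \eqref{Eq:012}, this shows that $W_0,\dots,W_{n+1}$ is an affine sequence. Also $W_{n+1}=\chi(C)\omega_{n+1}=\beta$. Thus equality holds in all the inequalities.
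\end{proof}

\section{Proof of the reverse isoperimetric inequality (Theorem~\ref{Thm:B})}\label{Sec:B}

The Bishop--Gromov theorem compares volume growth with that of a model ball. The following result shows that, for a connected set, everything beyond a single ball grows at most like a tube around a curve. It requires no regularity.

\begin{theorem}[Monotonicity for connected sets]\label{Thm:Mono}
Let $C\subset M$ be compact and connected, and let $G\subseteq C$ be compact and non-empty. If $\Ric\geq nc$ on $C_r$, then
\[
t\longmapsto\frac{\Vol(C_t)-\Vol(G_t)}{\sn^nt}
\]
is non-increasing on $(0,r]$.
\end{theorem}

\begin{proof}
Positive level sets of a distance function are null, so $\Vol(X_t)$ is continuous in $t>0$ for every compact $X$. Fix a small $\delta>0$. Since $C$ is connected, there is a unit speed broken geodesic $\gamma\colon[0,L]\to M$ that starts in $G$ and is within Hausdorff distance $\delta$ of $C$. Put $X(s)=G\cup\gamma([0,s])$. Then $C_{t-\delta}\subseteq X(L)_t\subseteq C_{t+\delta}$. So it suffices to prove monotonicity on $(0,r-\delta)$ with $X(L)$ in place of $C$, and to let $\delta\to0$.

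Identify the unit tangent spheres along $\gamma$ with $\mathbb S^n$ by parallel transport, and put $\Psi_t(s,u)=\exp_{\gamma(s)}(tu)$. Let $J(s,u,t)$ be the area element of the geodesic sphere of radius $t$ about $\gamma(s)$ in the direction $u$. By the Gauss lemma and the first variation formula, the Jacobian of $\Psi_t$ is $|\langle\gamma'(s),u\rangle|\,J(s,u,t)$. Define
\[
\Omega_t:=\bigl\{(s,u)\colon\langle\gamma'(s),u\rangle>0,\ \dist(\Psi_t(s,u),X(s))=t\bigr\}.
\]
We claim that, for all but countably many $t$,
\begin{equation}\label{Eq:Sweep}
\Vol(X(L)_t)-\Vol(G_t)=\int_{\Omega_t}\langle\gamma'(s),u\rangle\,J(s,u,t)\,du\,ds.
\end{equation}

The sets of pairs $(s,u)$ with cut distance exactly $t$ are disjoint for different $t$, so all but countably many of them are null. Fix $t$ for which this set is null. We discard the following null sets of points $x\in M$: the image of this set under $\Psi_t$, the critical values of $\Psi_t$, and the points at distance exactly $t$ from $G$ or from a vertex or endpoint of $\gamma$.

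If a remaining point $x$ is not in $X(L)_t\setminus G_t$, it has no preimage in $\Omega_t$. If it is, let $s_0>0$ be the first time at which $d(x,\gamma(s_0))=t$. There is exactly one $u$ with $\Psi_t(s_0,u)=x$. As $x$ is a regular value, $\langle\gamma'(s_0),u\rangle\neq0$. This number cannot be negative, for then $d(x,\gamma(s))<t$ just before $s_0$. So it is positive, $(s_0,u)\in\Omega_t$, and $d(x,\gamma(s))<t$ just after $s_0$. The last fact excludes preimages in $\Omega_t$ with $s>s_0$, and there are none with $s<s_0$. Thus $x$ has exactly one preimage in $\Omega_t$, and the area formula gives \eqref{Eq:Sweep}.

Now let $0<t'<t<r-\delta$ and $(s,u)\in\Omega_t$. The geodesic $\tau\mapsto\Psi_\tau(s,u)$, $0\leq\tau\leq t$, realizes the distance to $X(s)$, and so does each of its initial segments. Hence $\Omega_t\subseteq\Omega_{t'}$. The geodesic is minimizing and lies in $C_r$, so Bishop's comparison theorem \cite[Chapter III]{Cha} gives
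\[
\frac{J(s,u,t)}{\sn^nt}\leq\frac{J(s,u,t')}{\sn^nt'}.
\]
Therefore the right-hand side of \eqref{Eq:Sweep}, divided by $\sn^nt$, is non-increasing. Continuity takes care of the exceptional values of $t$.
\end{proof}

For a compact set $X$, put
\[
D(X):=\frac{d^-}{dt}\Big|_{t=r}\Vol(X_t)-n\lambda\Vol(X_r),
\]
whenever the left derivative exists. This is $\sn^nr$ times the left derivative of $\Vol(X_t)/\sn^nt$ at $r$. So, in the setting of Theorem~\ref{Thm:Mono},
\begin{equation}\label{Eq:D}
D(C)\leq D(G)
\end{equation}
if both sides are defined. For a point of $M_c$, the value of $D$ is
\[
D_0:=\Vol_n(\partial B)-n\lambda\Vol(B)=n(n+1)\omega_{n+1}\int_0^r(\ct t-\lambda)\sn^nt\,dt>0.
\]
For the equality case we shall take $G$ to be a set of three points.

\begin{lemma}[Small triangles]\label{Lem:Triangle}
Let $p\in M_c$, and let $v_1,v_2\in T_pM_c$ be linearly independent. Put $G=\exp_p\{z_0,z_1,z_2\}$, where $z_0=0$ and $z_a=\eps v_a+o(\eps)$ for $a=1,2$. Then, for small $\eps>0$, the number $D(G)$ is defined and is less than $D_0$.
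\end{lemma}

\begin{proof}
For small $z\in T_pM_c$ and $t$ near $r$, the ball of radius $t$ about $\exp_pz$ is star-shaped with respect to $p$. Its radial function $R(z,u,t)$, $u\in\mathbb S^n$, is smooth in all variables. We have $\partial_tR=1/\cos\phi$, where $\phi$ is the angle at the boundary point between the geodesics to $p$ and to $\exp_pz$. By the first variation formula and the law of sines,
\[
R=t+\langle z,u\rangle+O(|z|^2),\qquad\partial_tR=1+\frac{|z|^2-\langle z,u\rangle^2}{2\sn^2t}+O(|z|^3).
\]
The radial function of $G_t$ is $\max_aR(z_a,u,t)$. Its left derivative at $t=r$ equals $\partial_tR(z,u,r)$ for one of the maximizers $z=z(u)\in\{z_0,z_1,z_2\}$. In polar coordinates we obtain
\[
D(G)=\int_{\mathbb S^n}\bigl(f(R)+(\partial_tR-1)\sn^nR\bigr)du,\qquad f(\rho):=\sn^n\rho-n\lambda\int_0^\rho\sn^nt\,dt,
\]
where $R$ and $\partial_tR$ are evaluated at $(z(u),u,r)$. Since $f'=n(\ct-\lambda)\sn^n$, we have $f'(r)=0$ and $f''(r)=-n\sn^{n-2}r$. Hence
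\[
D(G)=D_0+\frac{\sn^{n-2}r}2\int_{\mathbb S^n}\bigl(|z(u)|^2-(n+1)\langle z(u),u\rangle^2\bigr)du+O(\eps^3).
\]

Let $h$ be the support function of the triangle $T$ with vertices $0,v_1,v_2$. For almost every $u$, the vector $z(u)/\eps$ tends to the vertex of $T$ that maximizes $\langle\cdot,u\rangle$. This vertex is $h(u)u+\nabla h(u)$, where $\nabla$ is the spherical gradient. So the last integral, divided by $\eps^2$, tends to
\[
\int_{\mathbb S^n}\bigl(|\nabla h|^2-nh^2\bigr)du=-n(n+1)W_{n-1}(T).
\]
Here we used the classical formula for the Euclidean quermassintegral $W_{n-1}$ of a compact convex set (see \cite[Section 5.3]{Sch}; it extends from smooth bodies by approximation). As $T$ is two-dimensional, $W_{n-1}(T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
By Lemma~\ref{Lem:Core}, the core $C$ is connected, and $K\setminus C_{r-\delta}$ is the inner collar of $\partial K$ of width $\delta$. Hence
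\[
D(C)=\Vol_n(\partial K)-n\lambda\Vol(K),
\]
and \eqref{Eq:Ricci} says that $D(C)\leq D_0$.

Let $p\in C$. By the Bishop--Gromov theorem \cite[Chapter III]{Cha}, the ball of radius $t\leq r$ about $p$ has volume $(n+1)\omega_{n+1}\int_0^t\theta(\tau)\sn^n\tau\,d\tau$, where $\theta$ is non-increasing and $0\leq\theta\leq1$. Moreover, $\theta\equiv1$ on $(0,r)$ only if the open ball of radius $r$ about $p$ is isometric to the interior of $B$. Using \eqref{Eq:D} and $\theta(\tau)\geq\theta(r-)$, we get
\begin{equation}\label{Eq:Chain}
D(C)\leq D(\{p\})\leq\theta(r-)D_0\leq D_0.
\end{equation}
This proves the inequality.

Next we compute $D(C)$ when $K$ is a sausage or a ring of constant curvature $c$. Let $L$ be the length of $C$. A geodesic leaving $C$ in a normal direction initially realizes the distance to $C$. By Lemma~\ref{Lem:Core} it is then one of the normal geodesics of $\partial K$, and it realizes this distance up to length $r$. So the normal exponential map of $C$ parametrizes the interior of $K$ bijectively.

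Over an inner point of $C$ with curvature vector $w$, its Jacobian in the unit normal direction $u$ is $(\sn't-\langle w,u\rangle\sn t)\sn^{n-1}t$. The term containing $w$ integrates to zero over $u$, and each endpoint of $C$ contributes half of a ball. We obtain Hotelling's formula
\[
\Vol(C_t)=\omega_nL\sn^nt+\chi(C)\,(n+1)\omega_{n+1}\int_0^t\sn^n\tau\,d\tau\qquad(t\leq r).
\]
Thus $D(C)=\chi(C)D_0$. Equality in \eqref{Eq:Ricci} therefore holds for such sausages and fails for such rings.

Finally, suppose that $D(C)=D_0$. By \eqref{Eq:Chain}, all open balls of radius $r$ centered in $C$ are isometric to the interior of $B$. They cover the interior of $K$, so $K$ has constant curvature $c$.

We claim that the holonomy homomorphism from $\pi_1(K)$ to the isometry group of $M_c$ is trivial. Its image is a finitely generated linear group, and hence is residually finite by Malcev's theorem \cite{Mal}. If the image were non-trivial, $K$ would have a connected covering $\widehat K$ with $N$ sheets, $2\leq N<\infty$. We can regard $\widehat K$ as a domain in a complete manifold, by extending the covering to a neighborhood of $K$ and changing the metric outside $\widehat K$. Coverings preserve the distance to the boundary, so $\widehat K$ is $\lambda$-concave. Inequality \eqref{Eq:Ricci} for $\widehat K$ gives $ND_0\leq D_0$, which is absurd.

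Consequently there is a local isometry $\dev$ from the interior of $K$ to $M_c$. It maps each open ball of radius $r$ centered in $C$ isometrically onto a ball of $M_c$.

Suppose that $\Tan(C,p)$ contains linearly independent vectors $v_1,v_2$. By (F1), for small $\eps$ there is a three-point set $G\subset C$ such that $\dev(G)$ is as in Lemma~\ref{Lem:Triangle}. The inverses of $\dev$ on the three open balls of radius $r$ about the points of $\dev(G)$ agree at $\dev(p)$. Since the pairwise intersections of these balls are convex, the inverses agree on them. So $\Vol(G_t)=\Vol((\dev G)_t)$ for $t<r$, and by continuity for $t=r$. By \eqref{Eq:D} and Lemma~\ref{Lem:Triangle}, $D(C)\leq D(G)<D_0$, a contradiction.

Hence every tangent cone of $C$ lies in a line. By Lemma~\ref{Lem:Curve}, $K$ is a sausage or a ring, and rings have been excluded.
\end{proof}

\section{Proof of the inequalities in hyperbolic space (Theorem~\ref{Thm:C})}\label{Sec:Hyp}

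For a convex body $K\subset\mathbb H^{n+1}$ and $0\leq l\leq n$, the quermassintegral $W_l(K)$ is the suitably normalized measure of the totally geodesic $l$-planes that meet $K$. We use the following standard properties (see \cite{WX}). The functionals $W_l$ are continuous in the Hausdorff metric, $W_0(K)=\Vol(K)$, and $W_1(K)=\Vol_n(\partial K)/(n+1)$. If a smooth family $K^\tau$ moves with outward normal speed $\phi$, then
\begin{equation}\label{Eq:Variation}
\frac d{d\tau}W_l(K^\tau)=\frac{n+1-l}{n+1}\int_{\partial K^\tau}H_l(\kappa)\,\phi\,dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Here $\lambda=\coth r$. For $0\leq l\leq n-1$, put
\[
g_l:=u_{l+1}(B)-u_l(B),\qquad d_l:=g_l-\bigl(u_{l+1}(K)-u_l(K)\bigr),
\]
so that $q_{l,l+1}(K)=1-d_l/g_l$. Applying \eqref{Eq:Variation} to concentric balls, we get
\[
g_l=\omega_{n+1}\int_0^r\Bigl(\frac{\coth t}\lambda\Bigr)^l\Bigl(\frac{\coth t}\lambda-1\Bigr)\sinh^nt\,dt.
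\]
Hence $0<g_0<g_1<\dots<g_{n-1}$. We claim that
\begin{equation}\label{Eq:d}
d_0\geq0,\qquad\lambda^{-2}d_l\leq d_{l+1}\leq d_l\quad(0\leq l\leq n-2).
\end{equation}

By continuity we may assume that $C$ is a smooth convex body containing the origin of the Klein model in its interior. The Euclidean dilates $\tau C$, $0<\tau\leq1$, form an increasing smooth family of convex bodies. Their hyperbolic $r$-neighborhoods $K^\tau$ move with speed $\phi\geq0$ and tend to a ball of radius $r$ as $\tau\to0$. Their principal curvatures lie in $[\tanh r,\coth r]$, so the coordinates of $y=\kappa/\lambda$ lie in $[\lambda^{-2},1]$. By \eqref{Eq:Variation},
\[
d_l=\frac1{n+1}\int_0^1\int_{\partial K^\tau}\bigl(H_l(y)-H_{l+1}(y)\bigr)\phi\,dx\,d\tau.
\]
The difference $H_l(y)-H_{l+1}(y)$ is the average of $(1-y_{s_0})\,y_{s_1}\cdots y_{s_l}$ over distinct indices $s_0,\dots,s_l$. This proves \eqref{Eq:d}.

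The body $K$ is a $\lambda$-concave domain with core $C$, and $(n+1)d_0$ is the difference between the two sides of \eqref{Eq:Ricci}. By Theorem~\ref{Thm:B} and the convexity of $C$, we have $d_0=0$ exactly when $C$ is a point or a segment. In that case all $d_l$ vanish, and all $q_{ij}(K)$ equal $1$.

Otherwise all $d_l$ are positive by \eqref{Eq:d}, and
\[
q_{01}(K)<q_{12}(K)<\dots<q_{n-1,n}(K)<1.
\]
Since $q_{ij}$ is the average of $q_{l,l+1}$ over $i\leq l<j$ with the positive weights $g_l$, all the inequalities of the theorem hold strictly.
\end{proof}

\section{Concluding remarks}\label{Sec:Remarks}

\subsection{The order of convexity is optimal.}

\begin{proposition}[Counterexamples with less convexity]\label{Prop:Sharp}
For each $2\leq l\leq n-1$ there is a smooth $(l-2)$-convex domain $K\subset\R^{n+1}$ with $W_l(K)<0$. For all large $\lambda$, this domain is $\lambda$-concave and violates every inequality \eqref{Eq:Main} or \eqref{Eq:Pair} with $i=l$.
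\end{proposition}

\begin{proof}
Put $m=l-1$ and $p=n+1-m\geq3$. Let $S\subset\R^3$ be a smooth closed surface of genus two. For large $R$, consider the closed connected hypersurface
\[
\Sigma=\{(x_1,x_2,(R+x_3)w)\colon x\in S,\ w\in\mathbb S^{p-2}\}\subset\R^{p+1}.
\]
Its principal curvatures $\eta=(\eta_1,\dots,\eta_p)$ are those of $S$ together with $p-2$ numbers of order $1/R$. By the Gauss--Bonnet theorem,
\[
\int_\Sigma\sigma_2(\eta)=\Vol_{p-2}(\mathbb S^{p-2})\,R^{p-2}\bigl(-4\pi+O(1/R)\bigr)<0.
\]
Fix such an $R$. Regard $\Sigma$ as a submanifold of codimension $m$ in $\R^{n+1}$, and let $K=\Sigma_\eps$ for small $\eps$.

Let $u\in\mathbb S^{m-1}$ be a unit normal to $\Sigma$, and let $u_1$ be its component in $\R^{p+1}$. At the corresponding point of $\partial K$, the principal curvatures are $1/\eps$, with multiplicity $m-1$, and $u_1\eta_s/(1+\eps u_1\eta_s)$ for $1\leq s\leq p$. So $K$ is $(m-1)$-convex for small $\eps$. The area element of $\partial K$ is $\eps^{m-1}\prod_s(1+\eps u_1\eta_s)$, whence
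\[
\sum_{s=0}^nz^s\int_{\partial K}\sigma_s(\kappa)=\sum_{s=0}^p(\eps+z)^{m-1+s}\int_{\mathbb S^{m-1}}u_1^s\,du\int_\Sigma\sigma_s(\eta).
\]
On the right, the term $s=1$ vanishes by symmetry. Comparing the coefficients of $z^m$, we find
\[
\int_{\partial K}\sigma_m(\kappa)=(m+1)\,\eps\int_{\mathbb S^{m-1}}u_1^2\,du\int_\Sigma\sigma_2(\eta)+O(\eps^2)<0.
\]
Thus $W_l(K)<0$. A smooth domain is $\lambda$-concave for all large $\lambda$, and as $\lambda\to\infty$ the term with $W_i$ dominates in \eqref{Eq:Main} and \eqref{Eq:Pair}.
\end{proof}

\subsection{The rolling ball cannot be replaced by a local bound.}

Without convexity, the condition $\kappa_s\leq\lambda$ alone does not bound the ratio of volume to surface area from below. Take a very thin $n$-dimensional disk of large radius $R$ in $\R^{n+1}$ and thicken it near its rim, as Howard and Treibergs \cite{HT} do in the plane. This gives a domain with $|\kappa_s|\leq\lambda$, surface area of order $R^n$ and volume of order $R^{n-1}$.

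Connectedness of the core, which came from the regularity of $\partial K$, is also essential. A chain of many barely overlapping balls has a singular boundary, is nearly extremal for \eqref{Eq:Nayar}, and violates \eqref{Eq:CDT}.

\subsection{What remains open.}

For non-consecutive indices we do not claim that the orders of convexity in Theorem~\ref{Thm:A} are the least possible. We also do not know whether the Betti number term in \eqref{Eq:Betti} has an analogue in $M_c$ for $c\neq0$. Finally, when $c>0$ a sausage other than a ball is not convex. So Theorem~\ref{Thm:B} does not identify the minimizers among \emph{convex} $\lambda$-concave bodies on the sphere; for $n=1$ this problem is treated in \cite{BD}.

\end{document}
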